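# Rigorous thermalization laws for a bath-coupled interacting generalized Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a twelve-site interacting Ganeshan-Pixley-Das Sarma (GPD) chain coupled to a bath have found three kinds of entropy growth: fast, slow, and decelerated. The last was attributed to a non-ergodic extended phase and later argued to be a transient. In this work, we derive all three behaviors rigorously, at fixed interaction strength and for arbitrary length $L$. The entropy first grows linearly in a weak potential, but it then slows down when the GPD deformation parameter $|\alpha|$ is close to one. At $|\alpha|=1$ the slowdown is permanent in the thermodynamic limit. For every potential strength, the entropy grows no faster than $t^{1/3}$, and the saturation time is $e^{\Theta(L\ln L)}$. We also obtain the exact exponent $1/(4L-4)$ of the phase-averaged approach to saturation, and the localization length at strong disorder.

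## I. Introduction

Many-body localization (MBL) allows an interacting system to keep a memory of its initial state, in violation of the eigenstate thermalization hypothesis (ETH) [1]. For random chains, it has been proved under an assumption on level statistics [2,3], and unconditionally for some heavy-tailed bond distributions [3]. Much less is established for deterministic potentials. Intermediate phases have been derived for a specially constructed hierarchical chain [4], while the standard quasiperiodic models are understood mainly through numerics.

A prominent example is the GPD model [5], which has an exact single-particle mobility edge. Its interacting version was reported to have a non-ergodic extended regime between ETH and MBL [6]. Tu, Vu, and Das Sarma [7] supported this picture by preparing a twelve-site chain in an eigenstate and coupling one end to a bath for times up to $10^3$. They identified ETH, MBL, and the intermediate regime with fast, slow, and decelerated entropy growth, and left the limits of large size and long time open. Tu, Long, and Das Sarma [8] then proposed that the intermediate regime comes from deep wells in the potential. From numerics and a perturbative toy model, they concluded that it is a prethermal transient.

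In this paper, we prove that the three behaviors occur in the interacting GPD chain. The deep-well mechanism is that of Ref. [8]. We establish it for the GPD Hamiltonian itself, bound its lifetime uniformly in the system size, and show that it ceases to be transient at the endpoint $|\alpha|=1$ of the family. We also compute, in their respective limits, the power-law exponent and the localization length that Ref. [7] obtains by fitting.

Several other earlier ideas enter the proofs. Weak links are known to produce sublinear entanglement growth [9], and Baldwin proved that heavy-tailed random fields act as weak links for operator spreading [10]. Strong fields also produce long-lived spins [3,11,12]. Our linear lower bound uses the conserved energy current of the XXZ chain [13], in the spirit of Doyon's pressure bound on ballistic currents [14]. Our general lower bound quantifies the algebraic argument for controllability and uniqueness of the steady state [15,16]. Related observability estimates give mixing times for particular arrangements of noisy sites [17].

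Section II defines the model and the bath. In Sec. III we classify the entropy growth, and in Sec. IV we determine the localization length. Section V discusses what remains open. The proofs are in the appendices.

## II. Setup and methods

In terms of Pauli matrices, the Hamiltonian is
$$H=\sum_{j=1}^{L-1}b_j+\frac12\sum_{j=1}^Lw_jZ_j,\qquad b_j=\frac14\left(X_jX_{j+1}+Y_jY_{j+1}+VZ_jZ_{j+1}\right),\tag{1}$$
with $L\ge2$, $W>0$, $\varphi=(1+\sqrt5)/2$, and
$$w_j=Wh_j,\qquad h_j=\frac{\cos(2\pi\varphi j+\phi)}{1-\alpha\cos(2\pi\varphi j+\phi)}.\tag{2}$$
We omit a uniform field, which a rotating frame removes. The sign of $\alpha$ is reversed by a spin flip and a shift of $\phi$, so we take $-1\le\alpha\le0$ and write
$$\epsilon=1-|\alpha|,\qquad J=\|b_j\|=\tfrac12+\tfrac14|V|.$$
The Aubry-André (AA) model is $\epsilon=1$. At $\epsilon=0$ we exclude the countably many $\phi$ for which a denominator vanishes. Positive constants $c,C$ may change between lines. They depend only on $V$ and the bath rate $\Gamma$ unless we say otherwise.

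A *boundary bath* is any environment, initially uncorrelated with the chain, that interacts only with spin 1. The kicked bath of Ref. [7] is an example. Unless a result is stated for every boundary bath, we use the infinite-temperature Markovian one,
$$\dot\rho=-i[H,\rho]-\Gamma(\rho-\mathcal P_1\rho),\tag{3}$$
where $\mathcal P_n$ replaces the first $n$ spins by the maximally mixed state. This is the bath of the avalanche studies [18,19]. It also results from applying the Heisenberg kick of Ref. [7] at Poisson-distributed times, each time with a fresh unpolarized bath spin.

The chain starts in a pure state, so its entropy $S(t)$ is its entanglement with the purified environment. The relative distance from saturation is
$$\tilde S(t)=1-\frac{S(t)}{L\ln2}.$$
An overbar denotes the *quarter-filled eigenstate average*, in which an eigenstate with $N$ up spins has weight $(1/4)^N(3/4)^{L-N}$. The corresponding mixture is the product state $\rho_0=\bigotimes_j\frac12(1-\frac12Z_j)$. If $\rho_t$ is its time evolution, the standard bounds on the entropy of a mixture give
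$$S(\rho_t)-S(\rho_0)\le\bar S(t)\le S(\rho_t).\tag{4}$$

We use two consequences of Pinsker's inequality $D(\rho\|\sigma)\ge\frac12\|\rho-\sigma\|_1^2$ for the relative entropy. With $u=\|\rho-\mathcal P_1\rho\|_1$, Eq. (3) gives
$$\dot S=\Gamma\left[D(\rho\|\mathcal P_1\rho)+D(\mathcal P_1\rho\|\rho)\right]\ge\Gamma u^2.\tag{5}$$
The integrated form of (5) extends to singular $\rho$ by continuity. For any state, subadditivity gives
$$L\ln2-S\ge\frac12\sum_j\langle Z_j\rangle^2.\tag{6}$$

## III. Three-regime classification

**Fast growth.** For every $V\neq0$ there is a $c_1>0$ such that (Appendix B)
$$\bar S(t)\ge ct\qquad\text{if}\quad1\le t\le L-3\quad\text{and}\quad\sum_{j\le\lceil t\rceil+2}|w_j|\le c_1.\tag{7}$$
The last condition holds for all phases when $t\le c\epsilon/W$. A chain with $4\le L\le c\epsilon/W$ therefore acquires volume-law entanglement with the bath in a time of order $L$. Uniformly in $\alpha$, the condition also holds for $t\le c\eta/\sqrt W$, except for a fraction $2\eta$ of the phases.

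**Deceleration.** Call an integer $R\ge1$ *admissible* if $500\epsilon R^2\le1$. For every admissible $R$, boundary bath, pure initial state, $L$, and $\phi$, we have (Appendix C)
$$S(t)\le C\left[R+\frac{(1+W)\,t}{WR^2}\right].\tag{8}$$
At $\epsilon=0$ all $R$ are admissible. For $W\le1$, optimizing over $R$ gives
$$S(t)\le C\left[1+(t/W)^{1/3}\right].\tag{9}$$
For $W>1$ the same bound holds with $W$ replaced by 1.

The bounds (7) and (9) meet at $t\sim W^{-1/2}$. The growth rate is thus of order one until this time, and its time average tends to zero afterward, even when $L\to\infty$ is taken first. The bounds also separate the two models at equal $V$ and small $W$. At $t=c/W$, the AA entropy is at least $c/W$, whereas the GPD entropy is at most $CW^{-2/3}$.

**Non-ergodicity.** Let $R\ge\max(2,2J/W)$ be admissible and let $L\ge303R$. For every $\phi$ there are at least $L/(606R)$ sites $x$ such that (Appendix D)
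$$|\langle Z_x\rangle_t-\langle Z_x\rangle_0|\le\frac{4J}{15WR}+\frac8{15^R}<\frac14\qquad\text{for}\quad Jt\le\left(\frac{WR}J\right)^R.\tag{10}$$
This holds for every initial state and every boundary bath. At fixed $W$ and small $\epsilon$, a finite density of spins therefore stays frozen for a time at least
$$t_{\rm fr}=\exp\left[c\,\epsilon^{-1/2}\ln(1/\epsilon)\right],$$
however long the chain is. From here on, constants may also depend on $W$.

By (4) and (6), the frozen spins force $\tilde S\ge c/R$, both for the eigenstate average and for any Néel-type product state. At $\epsilon=0$ we may take $R=\lceil2\ln t/\ln\ln t\rceil$, so
$$\tilde S(t)\ge c\,\frac{\ln\ln t}{\ln t}\qquad\text{for}\quad C\le t\le e^{cL\ln L}.\tag{11}$$

The plateau can also be resolved in energy. For $\epsilon>0$ define $\hat E=E\sqrt\epsilon/(WL)$, which ranges over an interval of order one. Fix $\hat E_0>0$, and take $\epsilon$ small enough and $L\sqrt\epsilon$ large enough. Then *every* eigenstate with $|\hat E|\ge\hat E_0$ obeys
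$$\tilde S(t)\ge c\,\hat E^2\sqrt\epsilon\qquad\text{for}\quad t\le t_{\rm fr},\tag{12}$$
where the constant in $t_{\rm fr}$ now depends on $\hat E_0$.

**Eventual saturation.** No choice of parameters stops the growth entirely. For all $V$, $W$, and $\alpha$, almost every $\phi$, and every initial state, we have (Appendix E)
$$S(t)\ge c\min\left(L,\frac{\ln t}{\ln\ln t}\right)\tag{13}$$
once $L$ and $t$ are large enough. The thresholds and constants here and in (14) may depend on $\phi$.

Let $t_{\rm sat}$ be the first time at which $L\ln2-\bar S\le1/64$. Appendix E also gives $t_{\rm sat}\le e^{CL\ln L}$. On the other hand, one frozen spin leaves a deficit of at least $1/32$. Taking $R=\lfloor L/303\rfloor$ in (10), we find for large $L$ that
$$e^{cL\ln L}\le t_{\rm sat}\le e^{CL\ln L}\qquad(|\alpha|=1,\ \text{any }V,\ \text{any }W>0).\tag{14}$$
This time exceeds both the Heisenberg time and the avalanche threshold $4^L$ [18,19]. It does so even at weak $W$, where the entropy initially grows ballistically.

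**The power law.** Reference [7] fixes $L$, averages over $\phi$, and fits $\tilde S\approx c_0(t/t_0)^{-\gamma}$. Its non-ergodic extended regime is the one in which both $c_0$ and $\gamma$ are small. For fixed $L$, any $V$ and $W$, and any choice of initial eigenstates, we find (Appendix F)
$$\int_0^{2\pi}\frac{d\phi}{2\pi}\,\tilde S(t)=t^{-\gamma_L+o(1)},\qquad\gamma_L=\frac1{4(L-1)}\qquad(|\alpha|=1,\ t\to\infty).\tag{15}$$
The deficit tends to zero, but a doubling of time reduces it only by a factor $2^{-\gamma_L}$ in geometric mean. This factor is $0.984$ for $L=12$. The chain thus meets the criterion of Ref. [7] asymptotically.

For small $\epsilon>0$, the same law holds for $1\ll t\le c\,\epsilon^{-2(L-1)}$. The decay becomes exponential beyond $C\epsilon^{-2(L-1)}\ln^4(2/\epsilon)$, with constants depending on $L$. This fixes the lifetime of the finite-size regime up to logarithms.

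The behaviors can be summarized as follows.

- **Fast** (weak $W$, $V\ne0$, $L\le c\epsilon/W$). The entropy becomes extensive in a time of order $L$, and the final relaxation is exponential.
- **Decelerated** (weak $W$, $V\ne0$, $|\alpha|$ near 1). Linear growth gives way to slow growth with frozen spins. At $|\alpha|=1$ this persists in the thermodynamic limit.
- **Slow** (strong $W$, any $\alpha$). The entropy grows logarithmically, as we show next.

## IV. Localization length in the strong disorder regime

Reference [7] extracts a localization length from the phenomenological form
$$\tilde S\approx-\frac{\xi_{\rm loc}}{2L}\ln t+\text{const}.$$
This form can be derived. Fix $L$, $V$, $\alpha$, and any $\phi$ outside a finite set. For every eigenstate and every non-integer $\nu\in(0,L)$, we have (Appendix F)
$$\lim_{W\to\infty}S\left(t=W^{2\nu}\right)=\lceil\nu\rceil\ln2.\tag{16}$$
The entropy is a staircase in $\ln t$, and spin $j$ thermalizes at $t=W^{2(j-1)+o(1)}$. Perturbative power counting suggests this scale [19]. Equation (16) shows that interactions neither advance nor delay any step. The mean slope gives
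$$\xi_{\rm loc}=\frac{1+o(1)}{\ln W}.\tag{17}$$
Any dependence on energy, $V$, or $\alpha$ is therefore subleading at strong disorder.

## V. Conclusion

We have derived fast, slow, and decelerated entropy growth in the interacting GPD chain. The deceleration and the frozen spins are controlled uniformly in the system size. At $|\alpha|=1$ they are asymptotic properties of the chain. None of the proofs uses the single-particle mobility edge, in agreement with Ref. [8].

The results have three limitations. First, (8) and (10) require $|\alpha|$ much closer to one than the value $0.8$ simulated in Ref. [7], so they do not locate the crossovers found there. Equations (7), (13), and (16) do cover that value. Second, the lower bounds on $S$ and the exact exponents use the Markovian bath. Third, we establish extended behavior only as a ballistic stage, which lasts a time of order $W^{-1/2}$ at $|\alpha|=1$. We do not prove a volume law for the eigenstates at fixed $W$, and the late-time growth law between (13) and (9) remains open.

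## Appendix A: Deep wells

Write $|z|_{\mathbb T}$ for the distance from $z$ to the nearest integer, and let $y_j=|\varphi j+(\phi-\pi)/2\pi|_{\mathbb T}$. The denominator in (2) equals $\epsilon+2(1-\epsilon)\sin^2\pi y_j$. Hence
$$|h_j|\le\min\left(\frac1\epsilon,\frac1{4y_j^2}\right),\qquad|h_j|\ge\frac1{2\epsilon+40y_j^2}\quad\text{if }y_j\le\frac16.\tag{A1}$$

The golden mean satisfies $|k\varphi|_{\mathbb T}\ge1/(3k)$. The phases of $N$ consecutive sites are therefore separated by at least $1/(3N)$. Summing (A1) over such a block gives, for $0<\eta\le1$,
$$\sum_{j:\,y_j\ge\eta/N}|h_j|\le CN^2/\eta^2.\tag{A2}$$
The fraction of $\phi$ for which some site in the block has $y_j<\eta/N$ is at most $2\eta$. This proves the remark following (7).

Call $x$ an *$R$-well* if $y_x\le1/(100R)$. Distinct $R$-wells are more than $R$ sites apart. Every $300R$ consecutive sites contain one. Indeed, choose a Fibonacci number $F\in[150R,300R]$. Since $\varphi$ is within $F^{-2}$ of a reduced fraction with denominator $F$, any $F$ consecutive phases lie within $1/F$ of the points of a grid of spacing $1/F$. One of them has $y\le3/(2F)$.

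If $x$ is an $R$-well and $0<|k|\le R$, then $y_{x+k}\ge\frac12|k\varphi|_{\mathbb T}$. For admissible $R$, it follows that
$$|h_x|\ge125R^2,\qquad|h_{x\pm1}|\le9,\qquad\sum_{0<|k|\le R}|h_{x+k}|\le4\sum_{i\ge1}\left(\frac{3R}i\right)^2\le60R^2.\tag{A3}$$

## Appendix B: Ballistic stage

Define the energy current $q_j=i[b_j,b_{j+1}]$ and
$$\kappa_j=\tfrac1{16}\left[(1+V^2)(X_jX_{j+1}+Y_jY_{j+1})+2VZ_jZ_{j+1}\right].$$
With $\vec\sigma=(X,Y,Z)$, the Pauli algebra gives
$$i[b_j,q_j]=-\kappa_{j+1}+\tfrac V8\vec\sigma_j\cdot\vec\sigma_{j+2},\qquad i[b_{j+1},q_j]=\kappa_j-\tfrac V8\vec\sigma_j\cdot\vec\sigma_{j+2}.$$
The Jacobi identity gives $[b_{j+2},q_j]=-[b_j,q_{j+1}]$. Setting $b_0=0$, we obtain
$$i\Big[\sum_kb_k,\,q_j\Big]=p_j-p_{j+1},\qquad p_j=\kappa_j+i[b_{j-1},q_j].$$
Since $\rho_0$ commutes with every $b_k$, we have $\langle p_j\rangle_0=\langle\kappa_j\rangle_0=V/32$. At the boundary $p_1=\kappa_1$ and $\mathcal P_1\kappa_1=0$, so $|\langle p_1\rangle|\le Cu$ at all times.

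Let $n=\lceil t\rceil$ and $Q=\sum_{j=1}^n\left(1-\frac{j-1}n\right)q_j$. The bath acts only on the term $q_1$. In the state $\rho_s$,
$$\frac d{ds}\langle Q\rangle=-\frac1n\sum_{j=2}^{n+1}\langle p_j\rangle+O(u)+O\Big(\sum_{j\le n+2}|w_j|\Big).\tag{B1}$$

Let $U=\int_0^tu\,ds$. The operator $\ln\rho_0$ is an affine function of the total magnetization, which changes at the rate $\Gamma|\langle Z_1\rangle|\le\Gamma u$. The entropy does not decrease. Therefore $D(\rho_s\|\rho_0)\le CU$ for $s\le t$.

Relative entropy with respect to a product state is superadditive over disjoint regions. Splitting the $p_j$ or the $q_j$ into four families with disjoint supports and applying Pinsker's inequality gives
$$\sum_j\left(\langle O_j\rangle_s-\langle O_j\rangle_0\right)^2\le CU,\qquad O=p,q.$$
We integrate (B1) and use the Cauchy-Schwarz inequality to obtain
$$\frac{|V|}{32}\,t\le C\Big[U+\sqrt{nU}+t\sqrt{U/n}+t\sum_{j\le n+2}|w_j|\Big].$$
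For small $c_1$, the last term is at most half of the left side. Since $t\le n\le2t$, this forces $U\ge ct$. Equations (4) and (5) then give $\bar S\ge\Gamma U^2/t\ge ct$, which is (7).

## Appendix C: Entropy flow through a well

Choose an $R$-well $x\in[3,300R+2]$. If $x\ge L$, then (8) follows from $S\le L\ln2$. Otherwise, let
$$K=\tfrac12\sigma_x^+(\sigma^-_{x-1}+\sigma^-_{x+1}),\qquad G=(K-K^\dagger)/w_x.$$
The terms of $H$ that flip spin $x$ are $B=K+K^\dagger$, and $[G,\frac12w_xZ_x]=-B$. With $H'=H-\frac12w_xZ_x$, we find
$$e^GHe^{-G}=H-B+r,\qquad r=\int_0^1\left(B-e^{sG}Be^{-sG}+e^{sG}[G,H']e^{-sG}\right)ds.$$
The remainder $r$ is supported in $[x-2,x+2]$. By (A3), $\|r\|\le C(1+W)/(WR^2)$. The rotation does not touch spin 1.

In $H-B$, the two sides of the well interact only through the conserved operator $Z_x$. We duplicate this spin by the isometry $\mathcal I:|z\rangle_x\mapsto|z\rangle_x|z\rangle_{x'}$. Assign the sites $j\le x$ and the bath to the left, and assign $x'$ and the sites $j>x$ to the right. After $Z_xZ_{x+1}$ is replaced by $Z_{x'}Z_{x+1}$, the only coupling between the sides is $\mathcal Ir\mathcal I^\dagger$. It acts on at most three qubits of each side.

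The small incremental entangling theorem [20] states that a coupling $r$ acting on a $d$-dimensional factor of one party changes the entanglement at a rate at most $C\|r\|\ln d$, for arbitrary ancillas. The entropy of the right side thus grows at a rate at most $C\|r\|$. Initially it is at most $x\ln2$, because the chain is pure. The left sites never hold more than $x\ln2$. Isometries preserve entropy, so subadditivity gives $S(t)\le2x\ln2+C\|r\|t$. This is (8).

## Appendix D: Frozen spins

*Dressed spin.* Let $\Lambda$ be an interval containing $x$. Split the Hamiltonian restricted to $\Lambda$ into fields and bonds, $H_\Lambda=H_0+H_1$. Suppose that
$$g=|w_x|-\sum_{j\in\Lambda\setminus x}|w_j|>0,\qquad\lambda=2\|H_1\|/g\le\tfrac12.$$
Then $|H_0|\ge g/2$ and $\operatorname{sgn}H_0=\operatorname{sgn}(w_x)Z_x$. Define $\tau=\operatorname{sgn}(w_x)\operatorname{sgn}(H_\Lambda)$. Expanding the principal-value integral $\operatorname{sgn}H_\Lambda=\frac1\pi\int(H_\Lambda-iv)^{-1}dv$ in $H_1$ gives
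$$\tau=\sum_{k\ge0}\tau_k,\qquad\tau_0=Z_x,\qquad\|\tau_k\|\le\frac1\pi\int\frac{\|H_1\|^k\,dv}{(g^2/4+v^2)^{(k+1)/2}}\le\lambda^k\quad(k\ge1).\tag{D1}$$

The term $\tau_k$ is supported within distance $k$ of $x$. To see this, expand $\tau^2=1$ and $[H_\Lambda,\tau]=0$ to order $k$:
$$\{Z_x,\tau_k\}=-\sum_{i=1}^{k-1}\tau_i\tau_{k-i},\qquad[H_0,\tau_k]=-[H_1,\tau_{k-1}].\tag{D2}$$
The first equation fixes the part of $\tau_k$ that commutes with $Z_x$. The second fixes the part that flips $x$. Indeed, each product of operators $\sigma^\pm,Z$ that flips $x$ is an eigenoperator of $[H_0,\cdot]$ with nonzero eigenvalue. Only the commutator with $H_1$ enlarges the support, by one site on each side, so the claim follows by induction.

*Proof of (10).* By Appendix A, at least $L/(606R)$ of the $R$-wells have $\Lambda=[x-R,x+R]\subset[2,L]$. For these wells, (A3) gives $\lambda\le J/(15WR)$. The operator $\tau$ commutes with the bath coupling and with all of $H$ except the bonds leaving $\Lambda$. Those bonds commute with $\tau_k$ for $k<R$. Hence $\|[H,\tau]\|\le8J\lambda^R$. Also $\|\tau-Z_x\|\le2\lambda$, so
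$$|\langle Z_x\rangle_t-\langle Z_x\rangle_0|\le4\lambda+8Jt\lambda^R,$$
which implies (10).

*Proof of (12).* Apply (A1) and (A2) to blocks of $N=\lceil\epsilon^{-1/2}\rceil$ sites. Each block has at most seven sites with $y_j<1/N$, so
$$\sum_j|w_j|\le CWL\epsilon^{-1/2},\qquad\sum_jw_j^2\le CW^2L\epsilon^{-3/2}.\tag{D3}$$
Take $R=\lfloor\eta/\sqrt\epsilon\rfloor$ with $\eta$ small. Compare $E$ with $\frac12\sum_xw_x\langle Z_x\rangle_t$, summed over the wells just described. In units of $WL/\sqrt\epsilon$, their difference has four contributions:

- The bonds contribute at most $J\sqrt\epsilon/W$.
- Sites that are not $R$-wells contribute at most $C\eta$, by (A2) with blocks of $R$ sites.
- The at most four $R$-wells near the ends contribute at most $C/(L\sqrt\epsilon)$.
- The change of $\langle Z_x\rangle$ contributes $O(1/R)$, by (10) and (D3).

Choose $\eta$ small, then $\epsilon$ small and $L\sqrt\epsilon$ large, so that the total is below $\hat E_0/2$. Then $|\sum_xw_x\langle Z_x\rangle_t|\ge|E|$. The Cauchy-Schwarz inequality and (D3) give $\sum_x\langle Z_x\rangle_t^2\ge c\hat E^2L\sqrt\epsilon$. Equation (6) now yields (12).

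## Appendix E: Minimal entropy growth

We show that small entropy production at spin 1 forces the first $n$ spins to be nearly maximally mixed.

Let $n\le L$ and $M\ge n$ be integers. Let $\Omega=\max(1,\Gamma,2\|H_{[1,M+1]}\|)$, where $H_{[1,M+1]}$ is the Hamiltonian of the first $\min(L,M+1)$ sites. We claim that if $t\ge M$ and $S(t)\le n\ln2$, then at some time $t_*\le t$,
$$\|\rho-\mathcal P_n\rho\|_1\le\delta\equiv nM(42n\Omega)^{n-1}\left[(M+2)\sqrt{\frac{2n}{\Gamma t}}+2^{1-M}\right].\tag{E1}$$
The initial state is arbitrary.

*Step 1: choice of time.* Let $T=M/(6\Omega)$. The interval $[0,t]$ contains at least $t/(4T)$ disjoint windows of length $2T$. By (5), in one of them the root mean square of $u$ satisfies $u_{\rm rms}\le\sqrt{2n/(\Gamma t)}$. Let $t_*$ be its center, and define
$$d(A)=\|[\rho(t_*),A]\|_1.$$
This seminorm obeys $d(AB)\le d(A)\|B\|+\|A\|d(B)$. Let $A^{(k)}$ be the $k$th derivative of $A(s)=e^{iHs}Ae^{-iHs}$ at $s=0$. For a Pauli matrix on site $j$, locality gives $\|A^{(k)}\|\le\Omega^k$ when $j+k\le M+1$.

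*Step 2: the first spin.* By Duhamel's formula, for $|s|\le T$,
$$\|\rho(t_*+s)-e^{-iHs}\rho(t_*)e^{iHs}\|_1\le2\Gamma Tu_{\rm rms}.$$
For $A=X_1$ or $Y_1$, it follows that $d(A(s))\le2u(t_*+s)+Mu_{\rm rms}$. The polynomial
$$P(s)=\sum_{k<M}[\rho(t_*),A^{(k)}]\,\frac{s^k}{k!}$$
differs from $[\rho(t_*),A(s)]$ by at most $2(\Omega T)^M/M!\le2^{1-M}$ in trace norm.

A real polynomial $f$ of degree below $M$ on $[-T,T]$ satisfies the Nikolskii and V. Markov inequalities [21],
$$\max|f|\le Mf_{\rm rms},\qquad|f^{(k)}(0)|\le(M/T)^k\max|f|.$$
Applying them to every norm-one real linear functional of $P$ gives
$$d(A^{(k)})\le a_1(6\Omega)^k\quad(k<M),\qquad a_1=M\left[(M+2)u_{\rm rms}+2^{1-M}\right].$$

*Step 3: propagation along the chain.* With $X_0=Y_0=0$, the continuity equation is
$$Z_j^{(1)}=\tfrac12\left[Y_j(X_{j+1}+X_{j-1})-X_j(Y_{j+1}+Y_{j-1})\right].$$
It can be solved for the next spin:
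$$X_{j+1}=\{Y_j,Z_j^{(1)}\}-X_{j-1},\qquad Y_{j+1}=-\{X_j,Z_j^{(1)}\}-Y_{j-1}.\tag{E2}$$
These identities hold for all $V$ and all fields.

Put $\Omega_j=6j\Omega$ and $a_j=(42n\Omega)^{j-1}a_1$. We show by induction that $d(A^{(k)})\le a_j\Omega_j^k$ for $A=X_j,Y_j$ and $j+k\le n$. Since $Z_j=-iX_jY_j$, the Leibniz rule gives $d(Z_j^{(k)})\le2a_j(\Omega_j+\Omega)^k$. The $k$th derivative of either anticommutator in (E2) then has seminorm at most
$$2a_j\Omega(\Omega_j+\Omega)^k+4a_j(\Omega_j+\Omega)(\Omega_j+2\Omega)^k\le6a_j\Omega_{j+1}^{k+1}.$$
Including the term on site $j-1$ gives at most $7a_j\Omega_{j+1}^{k+1}\le a_{j+1}\Omega_{j+1}^k$, which completes the induction.

Depolarizing spin $j$ changes $\rho(t_*)$ by at most $\frac14[d(X_j)+d(Y_j)+d(Z_j)]\le a_j$. Summing over $j\le n$ proves (E1).

*Consequences.* The Alicki-Fannes-Winter inequality [22] bounds the difference between the conditional entropies of $n$ qubits in two states with $\|\rho-\sigma\|_1\le\delta\le1$. The bound is $\delta n\ln2+\chi(\delta/2)$, where $\chi(z)=(1+z)\ln(1+z)-z\ln z$. In $\mathcal P_n\rho$, the entropy of the first $n$ spins conditioned on the rest is $n\ln2$. The total entropy is at least the conditional entropy and is nondecreasing in time. Hence, whenever $\delta\le1$,
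$$S(t)\ge(1-\delta)n\ln2-\chi(\delta/2).\tag{E3}$$
This is trivially true also when $S(t)>n\ln2$.

For $n=L$, suppose that $\delta\le\frac12$ at a time $t_1$. Every state is then within $\frac12$ of $2^{-L}\mathbb 1$ at time $t_1$. The evolution over $t_1$ therefore halves the trace norm of every traceless Hermitian operator, and
$$\|\rho(t)-2^{-L}\mathbb 1\|_1\le2^{2-t/t_1}.\tag{E4}$$
The same continuity inequality shows that $\tilde S$ decays exponentially.

For almost every $\phi$, the Borel-Cantelli lemma gives $y_j\ge c_\phi j^{-2}$, so $\Omega\le CM^5$. With $M=n^2$, we have $\delta\le\frac12$ for large $n$ and $t\ge e^{Cn\ln n}$. Then (E3) gives (13), and (E4) gives the upper bound in (14).

At fixed $L$, we instead take $M=\lceil C_L\ln2\Omega\rceil$. Equation (E4) then holds with
$$t_1=C_L\,\Omega^{2(L-1)}\ln^4(2\Omega).\tag{E5}$$

## Appendix F: Exponents at fixed size

Constants in this appendix may depend on $L$. Suppose $[H,\tau]=0$. Let $\tau(t)$ be the Heisenberg evolution of $\tau$ under (3), and set $\Delta=\tau(t)-\tau$ and $\mathcal Q=1-\mathcal P_1$. In the Hilbert-Schmidt norm,
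$$\frac d{dt}\|\Delta\|_2^2=-2\Gamma\|\mathcal Q\Delta\|_2^2-2\Gamma\operatorname{Re}\langle\mathcal Q\Delta,\mathcal Q\tau\rangle\le\frac\Gamma2\|\mathcal Q\tau\|_2^2.$$
Consequently, in every state,
$$|\langle\tau\rangle_t-\langle\tau\rangle_0|\le C\sqrt t\,\|\mathcal Q\tau\|.\tag{F1}$$

*Lower bound in (15).* Consider the phases with $y_L\le y_*=ct^{-\gamma_L}$. For large $t$, site $L$ is an $L$-well. Construct its dressed spin with $\Lambda=[1,L]$. By (A1) and (A3), $\lambda\le Cy_*^2$.

Now $\tau=\pm\operatorname{sgn}H$, so every eigenstate has $|\langle\tau\rangle_0|=1$. Only the orders $k\ge L-1$ in (D1) reach spin 1, so $\|\mathcal Q\tau\|\le4\lambda^{L-1}$. For small $c$, (F1) gives $|\langle Z_L\rangle_t|\ge\frac12$, and (6) gives $\tilde S\ge1/(8L\ln2)$. These phases form a fraction $2y_*$ of the total, so the average is at least $ct^{-\gamma_L}$. The argument is unchanged for $0<\epsilon\le y_*^2$, that is, for $t\le c\,\epsilon^{-2(L-1)}$.

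*Upper bound in (15).* Fix a small $\eta>0$. If all $y_j\ge t^{-\gamma_L+\eta}$, then (A1) and (E5) give $t_1\le Ct^{1-\eta/\gamma_L}\ln^4t$. By (E4), these phases contribute less than any power of $t$. The remaining phases form a fraction at most $2Lt^{-\gamma_L+\eta}$, and $\eta$ is arbitrary. This estimate is uniform in $\epsilon$. For $\epsilon>0$ we also have $\Omega\le C/\epsilon$, which gives the stated onset of exponential decay.

*Proof of (16).* Here constants do not depend on $W$. Let $n=\lceil\nu\rceil$ and $M=\lceil\ln^2W\rceil$. Since $\Omega\le CW$ and $\nu>n-1$, we have $\delta\to0$ in (E1). Thus (E3) gives $\liminf S\ge n\ln2$.

For the opposite inequality, consider $\sum_js_jh_j$ with $s_j\in\{0,\pm1\}$ not all zero. This rational function of $e^{i\phi}$ is not identically zero. For $\alpha\ne0$, its terms have distinct poles. For $\alpha=0$, vanishing would make $e^{2\pi i\varphi}$ algebraic, contrary to the Gelfond-Schneider theorem. Hence $\sum_jh_jZ_j$ has a simple spectrum for all but finitely many $\phi$.

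Analytic perturbation theory in $1/W$ now continues each $Z_x$ to an operator $\tau$ with $\tau^2=1$ and $[H,\tau]=0$. Every eigenstate of $H$ is an eigenstate of $\tau$. The support argument (D2) still applies, so $\|\mathcal Q\tau\|=O(W^{-(x-1)})$. For $x>n$, the right side of (F1) is $O(W^{\nu-n})$ and tends to zero. Therefore $|\langle Z_x\rangle_t|\to1$ for all $x>n$. Subadditivity gives $\limsup S\le n\ln2$, completing the proof.

## References

1. D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).
2. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
3. D. S. Borgnia *et al.*, *Many-body localization in one-dimensional spin chains*, arXiv:2612.43760.
4. Y.-T. Tu, Z.-J. Li, and S. Das Sarma, arXiv:2608.00157.
5. S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. **114**, 146601 (2015).
6. X. Li, S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. **115**, 186601 (2015).
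7. Y.-T. Tu, D. Vu, and S. Das Sarma, arXiv:2305.15471.
8. Y.-T. Tu, D. M. Long, and S. Das Sarma, arXiv:2405.01622.
9. A. Nahum, J. Ruhman, and D. A. Huse, arXiv:1705.10364.
10. C. L. Baldwin, arXiv:2409.17242.
11. D. Sels and A. Polkovnikov, arXiv:2105.09348.
12. D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
13. X. Zotos, F. Naef, and P. Prelovšek, Phys. Rev. B **55**, 11029 (1997).
14. B. Doyon, Nucl. Phys. B **892**, 190 (2015).
15. D. Burgarth, S. Bose, C. Bruder, and V. Giovannetti, Phys. Rev. A **79**, 060305(R) (2009).
16. T. Prosen, Phys. Scr. **86**, 058511 (2012).
17. *Noise placement and global mixing in open quantum systems*, arXiv:2612.13133.
18. A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and D. A. Huse, Phys. Rev. B **105**, 174205 (2022).
19. D. Sels, Phys. Rev. B **106**, L020202 (2022).
20. K. Van Acoleyen, M. Mariën, and F. Verstraete, Phys. Rev. Lett. **111**, 170501 (2013).
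21. P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).
22. A. Winter, Commun. Math. Phys. **347**, 291 (2016).
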